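\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

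\title[Ginzburg-Landau equation with degenerate stable noises]
{Irreducibility and strong Feller property of stochastic real Ginzburg-Landau equation with degenerate $\alpha$-stable noises and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\alpha\in(0,2]$, we show that the real Ginzburg-Landau equation with $\alpha$-stable noise is irreducible if and only if the forced frequencies have no common divisor and are not all odd. For Gevrey regular noise, and in particular for noise in finitely many Fourier modes, the same condition is equivalent to the strong Feller property. Four modes suffice. The strong Feller property also holds when all modes are forced with amplitudes at least $c\exp(-|k|^{\kappa})$, $\kappa<2$. In both cases we deduce exponential ergodicity in a weighted total variation norm, uniformly in the initial value, and moderate and large deviation principles.
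\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{e:intro}
\dif X-\partial_\xi^2X\,\dif t-(\lambda X-X^3)\,\dif t=\dif L_t
\end{equation}
in the space $H$ of square integrable functions with zero mean on $\T=\R/\Z$. The noise $L=\sum_k\beta_kl_ke_k$ is diagonal in the Fourier basis, and the $l_k$ are independent symmetric $\alpha$-stable processes. For $\lambda=1$ and $|\beta_k|\asymp|k|^{-2\beta}$, Xu \cite{Xu13} obtained the strong Feller property in the range
\begin{equation}\label{e:range}
\tfrac32<\alpha<2,\qquad \tfrac12+\tfrac1{2\alpha}<\beta<\tfrac32-\tfrac1\alpha .
\end{equation}
Building on \cite{PZ11}, Wang, Xiong and Xu \cite{WXX} proved irreducibility for $1<\alpha<2$ and $\beta>\frac12+\frac1{2\alpha}$. In the range \eqref{e:range} they deduced exponential ergodicity and moderate deviations, and in \cite{WXX2} large deviations.

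The hypotheses for irreducibility have since been relaxed. The general criterion of Wang, Yang, Zhai and Zhang \cite{WYZZ} (see also \cite{YWZ}) applies to additive noise whenever finite sums of its jumps are dense in $H$. For diagonal noise this still requires every mode to be forced. On the other hand, related parabolic equations are known to be approximately controllable through finitely many modes \cite{GHM,Ner}.

Less is known about the strong Feller property with degenerate noise. Eckmann and Hairer \cite{EH} allow finitely many \emph{unforced} modes. With finitely many \emph{forced} modes one uses instead the asymptotic strong Feller property of Hairer and Mattingly \cite{HM06,HM11}, which leads to mixing in Wasserstein distances. This was done for \eqref{e:intro} with four Brownian modes by Peng, Huang and Zhang \cite{PHZ}; see \cite{PZZ} for degenerate jump noise and \cite{LX2} for localized noise. Liu and Xiang \cite{LX1} recently proved the strong Feller property for the linear heat equation with one Brownian motion, whose spatial profile must charge every mode. We know of no earlier proof of the strong Feller property for a nonlinear parabolic equation forced in finitely many Fourier modes.

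Here we determine exactly when \eqref{e:intro} is irreducible, for all $\alpha\in(0,2]$ and all $\lambda\ge0$. We then prove the strong Feller property for two classes of noise. The first contains the noises of \cite{WXX} for every $\beta>\frac1{2\alpha}$. The second contains every finite-dimensional noise for which the system is irreducible, Brownian noise included. The ergodic theorems of \cite{WXX,WXX2} extend to both classes.

The main new estimate says that the linearized equation can be steered to the first $K$ modes, in a time which is a negative power of $K$, at a cost of at most $\exp(K^{3/2})$. This is small compared with the dissipation $\exp(-cK^2)$. So the control can be repeated on infinitely many intervals of finite total length, as in the null controllability proofs of \cite{LR,CN}. We borrow several other tools. The scaling argument for irreducibility is adapted from \cite{AS,GHM,Ner}. Integration by parts in jump sizes goes back to \cite{Bis}, and the regularized control is that of \cite{HM06}. The determinant argument of Section \ref{s:many} is familiar from linear bandits \cite{APS}.

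Section 2 gives the setting and the results. Irreducibility is treated in Section 3 and the strong Feller property in Section 4. Section 5 contains the applications.

\section{Stochastic real Ginzburg-Landau equations}

Write $\|\cdot\|$ for the norm of $H$ and $\ip xy=\int_\T xy\,\dif\xi$, extended bilinearly to complex functions. We use the real orthonormal basis
\[
e_k=\sqrt2\cos(2\pi k\xi),\qquad e_{-k}=\sqrt2\sin(2\pi k\xi),\qquad k\ge1,
\]
and put $\chi_k=e^{2\pi\ii k\xi}$. Let $A=-\partial_\xi^2$, with eigenvalues $\gamma_k=4\pi^2k^2$, and let $V=D(A^{1/2})$ with $\|x\|_V=\|A^{1/2}x\|$. Let $\Pi$ and $\Pi_N$ be the orthogonal projections of $L^2(\T)$ onto $H$ and onto $H_N=\operatorname{span}\{e_k:0<|k|\le N\}$. As an equation in $H$, \eqref{e:intro} reads
\begin{equation}\label{e:X}
\dif X_t+AX_t\,\dif t=F(X_t)\,\dif t+\dif L_t,\qquad X_0=x,
\end{equation}
under the following standing assumptions.
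\begin{itemize}
\item[(i)] $F(x)=\lambda x-\Pi x^3$ with $\lambda\ge0$.
\item[(ii)] $L_t=\sum_{k\ne0}\beta_kl_k(t)e_k$, where the $l_k$ are i.i.d.\ symmetric $\alpha$-stable processes, $0<\alpha\le2$. For $\alpha=2$ they are standard Brownian motions. Moreover $\sum_k|\beta_k|^\alpha<\infty$, and $\beta_k=0$ if and only if $\beta_{-k}=0$.
\end{itemize}
The equation is solved pathwise in Section 3. Its solution $X^x$ is a c\`adl\`ag Markov process in $H$, with semigroup $P_t$. We call $P_t$ \emph{irreducible} if $P_t(x,O)>0$ for all $x$ and all nonempty open $O$, and \emph{strong Feller} if it maps bounded Borel functions to continuous ones. We set $\|\mu\|_{\TV}=\sup_{|f|\le1}|\mu(f)|$.

Let $\cZ=\{k\ge1:\beta_k\ne0\}$. The relevant condition is
\begin{itemize}
\item[(S)] $\cZ$ has greatest common divisor $1$ and contains an even number.
\end{itemize}
It holds for $\cZ=\{j,j+1\}$ with any $j\ge1$, and never for a single frequency.

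\begin{theorem}\label{t:irr}
If {\rm(S)} holds, then $P_t$ is irreducible for every $t>0$. If {\rm(S)} fails, there is a proper closed subspace $H_*\subset H$ such that $P_t\one_{H_*}=\one_{H_*}$ for all $t\ge0$. In that case $P_t$ is neither irreducible nor strong Feller.
\end{theorem}

For the remaining results we assume one of the following. Each implies (S).
\begin{itemize}
\item[(N1)] $|\beta_k|\ge c\exp(-|k|^{\kappa_0})$ for all $k\ne0$, with some $c>0$ and $\kappa_0\in(0,2)$.
\item[(N2)] (S) holds, and $|\beta_k|\le C\exp(-|k|^{\sigma_0})$ for all $k$, with some $C,\sigma_0>0$.
\end{itemize}

\begin{theorem}\label{t:SF}
Assume {\rm(N1)} or {\rm(N2)}. Then $P_T$ is strong Feller for every $T>0$. More precisely,
\[
\lim_{\delta\to0}\ \sup_{\|x-y\|\le\delta}\|P_T(x,\cdot)-P_T(y,\cdot)\|_{\TV}=0 .
\]
\end{theorem}

\begin{theorem}\label{t:erg}
Assume {\rm(N1)} or {\rm(N2)}. Then $X$ has a unique invariant probability measure $\pi$. Let $0<p<2$ and $\Psi(x)=(1+\|x\|^2)^{p/2}$. Then $\pi(\Psi)<\infty$, and there are $C>0$ and $\rho\in(0,1)$ such that
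\begin{equation}\label{e:erg}
\sup_{x\in H}\ \sup_{|f|\le\Psi}|P_tf(x)-\pi(f)|\le C\rho^t,\qquad t\ge1 .
\end{equation}
For $0\le t\le1$ we have $P_t\Psi\le C\Psi$.
\end{theorem}

Theorems \ref{t:irr}--\ref{t:erg} immediately give a dichotomy.

\begin{corollary}
Suppose that $|\beta_k|\le C\exp(-|k|^{\sigma_0})$ for some $\sigma_0>0$, as is the case when $\cZ$ is finite. Then the following are equivalent: condition {\rm(S)}; irreducibility; the strong Feller property; convergence of $P_t(x,\cdot)$ in total variation, as $t\to\infty$, to a limit independent of $x$.
\end{corollary}

\begin{remark}
For $|\beta_k|\asymp|k|^{-2\beta}$, conditions (ii) and (N1) hold for all $\alpha\in(0,2]$ and $\beta>\frac1{2\alpha}$, in place of \eqref{e:range}. The exponential estimate of \cite{WXX} has $p=1$ and a factor $\Psi(x)$ on the right. Theorem \ref{t:SF} does not cover every noise satisfying (S). For instance, polynomially decaying noise in which some modes are unforced, but infinitely many are forced, is left open.
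\end{remark}

Finally, let $b(t)>0$ increase to infinity with $b(t)/\sqrt t\to0$, and define
\[
\mathfrak L_t=\frac1t\int_0^t\delta_{X_s}\,\dif s,\qquad \mathfrak M_t=\frac{\sqrt t}{b(t)}(\mathfrak L_t-\pi).
\]
The $\tau$-topology on finite signed measures is that of convergence against all bounded Borel functions.

\begin{theorem}\label{t:dev}
Assume {\rm(N1)} or {\rm(N2)}. In the $\tau$-topology the following hold.
\begin{itemize}
\item[(a)] For every initial law, $\mathfrak M_t$ satisfies the large deviation principle with speed $b(t)^2$ and good rate function $I(\nu)=\sup_f\{\nu(f)-\frac12\sigma^2(f)\}$. The supremum is over bounded Borel $f$, and
\[
\sigma^2(f)=\lim_{t\to\infty}\frac1t\,\E_\pi\Big(\int_0^t(f(X_s)-\pi(f))\,\dif s\Big)^2 .
\]
\item[(b)] Uniformly over initial laws, $\mathfrak L_t$ satisfies the large deviation principle with speed $t$. The rate function is the level-$2$ Donsker-Varadhan entropy, and it is good.
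\end{itemize}
\end{theorem}

\section{Irreducibility in $H$}

\subsection{The stochastic convolution and pathwise estimates}

Let $\cW_T$ be the Banach space of c\`adl\`ag paths $z:[0,T]\to H$ for which
\[
\|z\|_T=\sup_{t\le T}\|z_t\|+\Big(\int_0^T\|z_t\|_V^2\,\dif t\Big)^{1/2}<\infty .
\]
Put $Z_t=\int_0^te^{-(t-s)A}\dif L_s$. An \emph{impulse path} is a finite sum
\[
z_t=\sum_i\one_{\{t\ge t_i\}}c_ie^{-(t-t_i)A}e_{k_i},\qquad t_i\in[0,T],\ c_i\in\R,\ |k_i|\in\cZ .
\]

\begin{lemma}\label{l:Z}
Almost surely $Z\in\cW_T$. For each impulse path $z$ there is $R$ such that, for all $\delta>0$,
\[
\PP\big(\|Z\|_T\le R,\ \|Z-z\|_{L^4(0,T;H)}+\|Z_T-z_T\|<\delta\big)>0 .
\]
\end{lemma}

\begin{proof}
Let $\alpha<2$. Split $L=L^{\le r}+L^{>r}$ according to the norm of the jumps, and $Z$ likewise. The two parts are independent, and $L^{>r}$ is compound Poisson because $\sum|\beta_k|^\alpha<\infty$. The $k$-th coordinate $m_k$ of $L^{\le r}$ is a martingale with $\E m_k(1)^2=Cr^{2-\alpha}|\beta_k|^\alpha$. Its convolution $z_k$ satisfies
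\begin{equation}\label{e:zk}
\sup_{t\le T}|z_k(t)|\le2\sup_{t\le T}|m_k(t)|
\end{equation}
by integration by parts, and $\gamma_k\E z_k(t)^2\le\frac12\E m_k(1)^2$. Doob's inequality gives $\E\|Z^{\le r}\|_T^2\le C_Tr^{2-\alpha}$. Hence $Z\in\cW_T$. For $\alpha=2$ the same computation applies to $L$ itself.

A small change of the $(t_i,c_i)$ changes $z$ little in $L^4(0,T;H)$ and at time $T$, and keeps $\|z\|_T$ bounded. So we may assume that the $t_i$ are distinct points of $(0,T)$ and that $c_i\ne0$. For $\alpha<2$, take $r<\min|c_i|/2$ so small that $\|Z^{\le r}\|_T$ is small with positive probability. Independently, with positive probability $L^{>r}$ has one jump along $e_{k_i}$ with time and size near $(t_i,c_i)$ for each $i$, and no other jump in $[0,T]$.

For $\alpha=2$, replace each impulse by a constant force on a short interval. The resulting path $z'$ is close to $z$ in the same sense. Small balls of the centered Gaussian variable $Z$ in $C([0,T];H)\cap L^2(0,T;V)$ have positive probability. By the Cameron-Martin theorem, so do those of $Z-z'$.
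\end{proof}

Since $\|x\|_\infty^2\le2\|x\|\|x\|_V$, the map $F:\cW_T\to L^2(0,T;H)$ is a continuous polynomial. For $x\in H$ and $z\in\cW_T$ consider
\begin{equation}\label{e:Y}
\dot Y+AY=F(Y+z),\qquad Y_0=x,\qquad X=Y+z .
\end{equation}
Young's inequality gives
\begin{equation}\label{e:energy}
\tfrac{\dif}{\dif t}\|Y\|^2+2\|Y\|_V^2\le C(1+\|z\|_{L^4(\T)}^4),
\end{equation}
whose right side is integrable in time. The standard Galerkin and monotonicity argument then yields a unique solution $Y\in C([0,T];H)\cap L^2(0,T;V)$. Taking $z=Z$ solves \eqref{e:X}. Let $J_{s,t}$ be the propagator of the linearized equation $\dot\rho+A\rho=\lambda\rho-3\Pi(X^2\rho)$.

\begin{lemma}\label{l:det}
Let $\|z\|_T\le R$. The constants $C$ below depend only on $R,T,\lambda$.
\begin{itemize}
\item[(a)] $\|X_t^x-X_t^y\|^2\le\min\{e^{2\lambda t}\|x-y\|^2,\ 4\lambda+2/t\}$.
\item[(b)] $\sup_{T/2\le t\le T}\|X_t\|+\int_{T/2}^T\|X_t\|_V^2\,\dif t+\|Y_T\|_V\le C$ for all $x$.
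\item[(c)] If $Y'$ corresponds to $(x,z')$ and $\|z'\|_T\le R$, then $\|Y_T-Y_T'\|\le C_x\|z-z'\|_{L^4(0,T;H)}$, where $C_x$ also depends on $x$.
\item[(d)] $X$ depends smoothly on $(x,z)$, $\|J_{s,t}\|\le e^{\lambda(t-s)}$, and
\[
\|J_{s,t}-e^{-(t-s)A}\|\le C(t-s)^{1/2},\qquad T/2\le s\le t\le T .
\]
\item[(e)] Add to the driving force a term $cf\mu(\dif t)$, where $\|f\|\le1$ and $\mu$ is a probability measure on $[T/2,T]$. At $c=0$ we have $\partial_cX_t=\int_{s\le t}J_{s,t}f\,\mu(\dif s)$. The second derivative of $X_t$ in any two such parameters has norm at most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $(a-b)(a^3-b^3)\ge\frac14(a-b)^4$, the function $g=\|X^x-X^y\|^2$ satisfies $\dot g\le2\lambda g-g^2/2$. As $4\lambda+2/t$ is a supersolution, (a) follows. This gain of uniformity in $x$ from the cubic term also appears in \cite{WXX2}.

The first two bounds in (b) follow from \eqref{e:energy} for $x=0$, from (a), and from \eqref{e:energy} on $[T/2,T]$. They bound $F(X)$ in $L^2(T/2,T;H)$, and Duhamel's formula bounds $\|Y_T\|_V$.

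For (c), let $q=X^2+XX'+X'^2\ge0$. Then
\[
\tfrac{\dif}{\dif t}\|Y-Y'\|^2\le4\lambda\|Y-Y'\|^2+(\lambda+\|q\|_\infty)\|z-z'\|^2 ,
\]
and $\|q\|_\infty$ is bounded in $L^2(0,T)$.

The linearized equation is well posed and satisfies $\frac{\dif}{\dif t}\|\rho\|^2+2\|\rho\|_V^2\le2\lambda\|\rho\|^2$. Smoothness follows from the implicit function theorem. The last bound in (d) follows from Duhamel's formula and $\int_s^t\|X\|_\infty^2\le C(t-s)^{1/2}$. In (e), two first derivatives $\rho,\rho'$ are bounded in $L^2(0,T;V)$. The second derivative solves the linearized equation with source $-6\Pi(X\rho\rho')$, which is bounded in $L^1(T/2,T;H)$ by (b).
\end{proof}

\subsection{A control problem for the deterministic system}

Under (S), fix a finite set $\cZ_0=\{j_1,\dots,j_d\}\subset\cZ$ that still satisfies (S).

\begin{lemma}\label{l:walk}
There is $C$ with the following property. For integers $1\le\ell\le K$ one can find $k\in\cZ_0$, a signed permutation $h_1,\dots,h_d$ of $j_1,\dots,j_d$, and integers $0\le\nu_i\le CK$ such that $\ell=k+2\sum_i\nu_ih_i$. Moreover, the walk from $k$ that makes $\nu_d$ steps $2h_d$, then $\nu_{d-1}$ steps $2h_{d-1}$, and so on, stays in $[1,CK]$.
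\end{lemma}

\begin{proof}
The set $\cZ_0$ contains both parities, so take $k\equiv\ell\pmod2$. Multiply a fixed B\'ezout identity for $\cZ_0$ by $(\ell-k)/2$, and make the positive steps first.
\end{proof}

Let $S_t$ be the flow of \eqref{e:X} with $L=0$. A \emph{control of duration $\theta$} is a finite composition of translations by multiples of $e_k$, $|k|\in\cZ$, and of maps $S_t$ whose times add up to $\theta$. It is $e^{\lambda\theta}$-Lipschitz, and it is the solution map of \eqref{e:Y} for an impulse path.

\begin{lemma}\label{l:control}
Assume {\rm(S)}. For all $x,y\in H$ and $T,\e>0$, some control of duration $T$ maps $x$ to within $\e$ of $y$.
\end{lemma}

\begin{proof}
\emph{Step 1. Short controls.} Let $\mathcal E$ be the set of trigonometric polynomials $h\in H$ such that, for all $x\in H$, $c\in\R$ and $\e>0$, a control of duration less than $\e$ maps $x$ to within $\e$ of $x+ch$. By composition, $\mathcal E$ is a vector space. It contains the forced $e_k$. We claim that
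\begin{equation}\label{e:scale}
S_{\delta^3}(x+\delta^{-1}h)-\delta^{-1}h\longrightarrow x-\Pi h^3\qquad(\delta\to0)
\end{equation}
for each trigonometric polynomial $h\in H$. By the Lipschitz bound, we may take $x$ to be one too. On $[0,\delta^3]$, the path $x+\delta^{-1}h-t\delta^{-3}\Pi h^3$ solves the unforced equation up to an error $O(\delta^{-2})$ in $H$. By monotonicity it stays within $O(\delta)$ of the solution, which proves \eqref{e:scale}.

Applying \eqref{e:scale} to multiples of $h\in\mathcal E$ gives $\Pi h^3\in\mathcal E$. By polarization, the complexification of $\mathcal E$ is closed under $(f,g,h)\mapsto\Pi(fgh)$. It therefore contains every $\chi_\ell$ with $\ell\ne0$, by Lemma \ref{l:walk} and conjugation. So $\mathcal E$ is dense in $H$.

\emph{Step 2. The exact time.} Choose a control of small duration $\theta$ that maps $S_Tx$ to within $\e/2$ of $y$. Apply it after the free flow $S_{T-\theta}$. The additional error is at most $e^{\lambda T}\|S_{T-\theta}x-S_Tx\|$, which is below $\e/2$ when $\theta$ is small.
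\end{proof}

\subsection{Irreducibility in $H$}

\begin{proof}[Proof of Theorem \ref{t:irr}]
Assume (S), and let $z$ be the impulse path given by Lemma \ref{l:control}. Lemmas \ref{l:Z} and \ref{l:det}(c) show that $\PP(\|X_T^x-y\|<2\e)>0$.

Suppose that (S) fails. If some $g>1$ divides all of $\cZ$, put $\Theta x=x(\cdot+1/g)$. Otherwise $\cZ$ consists of odd numbers, and we put $\Theta x=-x(\cdot+1/2)$. The isometry $\Theta\neq I$ commutes with $A$ and $F$ and fixes $L$. Let $H_*=\ker(I-\Theta)$. The difference $y=X-\Theta X$ solves
\[
\dot y+Ay=\lambda y-\Pi(qy),\qquad q=X^2+X\,\Theta X+(\Theta X)^2,\qquad \|q\|_\infty\in L^2(0,T).
\]
So $y_0=0$ implies $y\equiv0$. For the converse we use backward uniqueness (\cite{BT}, \cite[Ch.~III, \S6]{Tem}): if $y\in L^\infty(s,T;V)\cap L^2(s,T;D(A))$, $\|\dot y+Ay\|\le k(t)\|y\|_V$ with $k\in L^2(s,T)$, and $y_T=0$, then $y\equiv0$ on $[s,T]$. It applies for every $s>0$, because $\dot y+Ay\in L^2(0,T;H)$. Hence $X_T^x\in H_*$ if and only if $x\in H_*$.
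\end{proof}

\section{Strong Feller property in $H$}

\subsection{Conditioning on the noise}

Fix $T>0$. Under (N1), take $\kappa\in(\kappa_0,2)$ and $P=4$. Under (N2), take $\kappa=3/2$ and the integer $P\ge4$ defined in Section \ref{s:gal}. Choose $a\in(1/2,1)$ with $a\kappa<1$, and put
\[
K_n=\lceil n^a\rceil,\qquad s_n=T-\sum_{m\ge n}K_m^{-2},\qquad w_n=K_n^{-(2P+4)/\alpha}\le K_n^{-P-2}.
\]
We only consider $n$ with $s_n\ge T/2$. The interval $(s_n,s_{n+1}]$ is \emph{stage} $n$. Divide it into \emph{cells} of length $K_n^{-P}$. The \emph{directions} of the stage are the $k$ with $0<|k|\le K_n$ under (N1), and with $|k|\in\cZ_0$ under (N2). For large $n$ there are $M_n\le K_n^P$ pairs (cell, direction). Within a stage we drop the index $n$ from $K,M,w$.

\begin{lemma}\label{l:kick}
There are a $\sigma$-field $\cG$ and a decomposition
\begin{equation}\label{e:kick}
\dif L_t=\dif L^0_t+\sum_iw_{n(i)}u_i\,\beta_{k_i}e_{k_i}\,\mu_i(\dif t)
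\end{equation}
with the following properties. The index $i$ runs over pairs (cell, direction $k_i$), $n(i)$ is the stage of the cell, and almost surely all but finitely many pairs occur. Each $\mu_i$ is a probability measure on the cell. The set of pairs that occur, the $\mu_i$ and $L^0$ are $\cG$-measurable. Given $\cG$, the $u_i\in[1,2]$ are independent, and all but finitely many have densities $\varrho_i$ with $|(\log\varrho_i)'|\le3$.
\end{lemma}

\begin{proof}
Let $\alpha<2$. The jumps of $l_k$ in a cell with size in $(w,2w]$ form a Poisson process of times with i.i.d.\ marks. Their mean number is $cK^{-P}w^{-\alpha}=cK^{P+4}$. By Borel-Cantelli, all but finitely many pairs have such a jump. Let $wu_i$ be the size of the first one, and let $\mu_i$ be the Dirac mass at its time. Let $\cG$ be generated by all the data of the jumps except these sizes. Then $\varrho_i(u)=cu^{-1-\alpha}$.

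Let $\alpha=2$. On a cell, $l_k$ is the sum of a linear function and an independent Brownian bridge. Write its increment over the cell as $w(m_i+u_i)$, with $m_i\in\Z$ and $u_i\in[1,2)$, and let $\mu_i$ be uniform on the cell. Let $\cG$ be generated by the bridges, the $m_i$, and all remaining increments. Then $\varrho_i(u)$ is proportional to $\exp(-K^Pw^2(m_i+u)^2/2)$. By Borel-Cantelli, all but finitely many of these increments have modulus at most $1$. Since $wK^P\le K^{-2}$, the bound on $(\log\varrho_i)'$ follows.

In both cases the sum in \eqref{e:kick} converges absolutely, since $\sum_nM_nw_n<\infty$.
\end{proof}

We call the terms of the sum \emph{kicks}, and the $\cG$-measurable data the \emph{background}. Fix a typical background. Until further notice, $\PP$ and $\E$ refer only to the amplitudes $u_i$. Constants and the meaning of ``large $n$'' may depend on the background, but never on the initial value or on the amplitudes. The norm $\|Z\|_T$ is bounded uniformly over all choices of $u_i\in[1,2]$, so Lemma \ref{l:det} applies uniformly.

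Let $\cK_n$ be the set of values of $X_{s_n}$, over all initial values and all amplitudes. Write $X_{s_{n+1}}=\Phi_n(X_{s_n},u)$, where $u\in[1,2]^M$ collects the amplitudes of stage $n$. Then $\Phi_n(\cK_n,u)\subset\cK_{n+1}$. Put $J=D_x\Phi_n$ and $\cA=D_u\Phi_n:\R^M\to H$. The $i$-th column of $\cA$ is
\begin{equation}\label{e:col}
w\beta_{k_i}\int J_{t,s_{n+1}}e_{k_i}\,\mu_i(\dif t).
\end{equation}

\begin{proposition}\label{p:range}
For all large $n$ and each $x\in\cK_n$, the following event has probability at least $1/2$: for every $f\in H_K$ there is $v\in\R^M$ with
\[
\|f-\cA v\|\le\tfrac18\|f\|,\qquad |v|\le\exp(K^\kappa)\|f\| .
\]
\end{proposition}

\begin{proof}[Proof under {\rm(N1)}]
Use only the last cell. By Lemma \ref{l:det}(d), its column in direction $k$ is $w\beta_k(e_k+O(K^{-2}))$. Take $v_k=\ip f{e_k}/(w\beta_k)$. The error is $O(K^{-3/2})\|f\|$, and the bound on $|v|$ holds because $\kappa>\kappa_0$.
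\end{proof}

The proof under (N2) occupies Sections \ref{s:gal}--\ref{s:many}. We first show how the proposition is used.

\subsection{Proof of Theorem \ref{t:SF}}

Let $\varphi$ be $C^1$ with $|\varphi|\le1$ and bounded derivative. Let $\varphi_n(x)$ be the expectation of $\varphi(X_T)$ for the solution started from $x$ at time $s_n$. Then $\varphi_n(x)=\E\varphi_{n+1}(\Phi_n(x,u))$, and
\[
g_n:=\sup_{x\in\cK_n}\|D\varphi_n(x)\|\le e^{\lambda T}\|D\varphi\|_\infty .
\]

\emph{Step 1. One stage.} Let $n$ be large, $x\in\cK_n$ and $\|h\|=1$. Put $\eta=\frac14\exp(-K^\kappa)$ and
\[
v(u)=(\cA^*\cA+\eta^2)^{-1}\cA^*Jh .
\]
This vector minimizes $\|Jh-\cA v\|^2+\eta^2|v|^2$. Comparison with $v=0$ shows that always $\|Jh-\cA v(u)\|\le\|Jh\|\le5/4$.

Let $f=\Pi_Ke^{-A/K^2}h$. Lemma \ref{l:det}(d) gives $\|Jh-f\|\le C/K+e^{-4\pi^2}\le1/8$. So on the event of Proposition \ref{p:range} the minimum is at most $\frac1{16}+\frac1{16}$, and $\|Jh-\cA v(u)\|\le1/2$. Therefore
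\begin{equation}\label{e:res}
\E\|Jh-\cA v(u)\|\le\tfrac78 .
\end{equation}

By Lemma \ref{l:det}(e), the operators $J$ and $\cA$ and their partial derivatives in $u$ are bounded by $C$. Hence $|v|+|\partial_{u_i}v|\le C\eta^{-4}$. Let $\psi(u)=\varphi_{n+1}(\Phi_n(x,u))$, so that $|\psi|\le1$. The densities $\varrho_i$ are at most $e^3$ and have bounded logarithmic derivatives. Integrating by parts in each $u_i\in[1,2]$, boundary terms included, gives $|\E[\nabla\psi\cdot v]|\le CM\eta^{-4}$. Since
\[
D\varphi_n(x)h=\E[\nabla\psi\cdot v]+\E\big[D\varphi_{n+1}(\Phi_n(x,u))(Jh-\cA v)\big],
\]
we obtain from \eqref{e:res}
\[
g_n\le C\exp(5K_n^\kappa)+\tfrac78\,g_{n+1},\qquad n\ge n_1,
\]
where $C$ and $n_1$ do not depend on $\varphi$.

\emph{Step 2. Iteration.} The $g_n$ are bounded and $a\kappa<1$, so
\[
g_{n_1}\le C\sum_{n\ge n_1}\big(\tfrac78\big)^{n-n_1}\exp(5K_n^\kappa)<\infty .
\]
The right side is independent of $\varphi$. By the chain rule, $x\mapsto\E\varphi(X_T^x)$ is Lipschitz with constant $e^{\lambda T}g_{n_1}$. A countable family of such $\varphi$ determines the total variation norm. Thus the conditional law of $X_T^x$ given $\cG$ is Lipschitz in $x$ for that norm, with a measurable and almost surely finite constant $\Lambda$. Averaging now over the background,
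\[
\|P_T(x,\cdot)-P_T(y,\cdot)\|_{\TV}\le\E\min\{2,\Lambda\|x-y\|\}.
\]
Dominated convergence completes the proof. \qed

\subsection{Reduction to a Galerkin system}\label{s:gal}

Assume (N2), and again fix the background. Choose $0<\sigma<\min\{\sigma_0,1\}$. For $x=\sum_k\hat x_k\chi_k$ set
\[
|x|_r=\sum_ke^{r|k|^\sigma}|\hat x_k|,\qquad r\ge0 .
\]
These are Banach algebra norms, for which $\Pi$, $\Pi_N$ and $e^{-tA}$ are contractions.

\begin{lemma}\label{l:gev}
There are $r\in(0,1)$ and $R$ such that $|L_t|_0+|X_t|_r\le R$ on $[T-r,T]$, for all initial values and amplitudes.
\end{lemma}

\begin{proof}
We have $\sup_{t\le T}|l_k(t)|=O(|k|^{2/\alpha})$ almost surely, by Borel-Cantelli and the stable tail bound. By (N2) and the pathwise bound \eqref{e:zk}, applied to $\beta_kl_k$, both $|L_t|_1$ and $|Z_t|_1$ are bounded on $[0,T]$. Changing the amplitudes alters these norms by a bounded amount.

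Splitting the Fourier series at frequency $\|x\|_V/\|x\|$ gives $|x|_0^2\le C\|x\|\|x\|_V$. So $\int_{T/2}^T|X_t|_0^4\,\dif t\le C$ by Lemma \ref{l:det}(b). For small $r$ there is therefore $s\in[T-3r,T-2r]$ with $|Y_s|_0\le Cr^{-1/4}$. Since $|k|^\sigma\le\gamma_k$, we have $|e^{-(t-t')A}f|_{t-s}\le|f|_{t'-s}$ for $s\le t'\le t$. Consider the mild form of \eqref{e:Y} on $[s,T]$, in the norm $\sup_t|Y_t|_{t-s}$. On a ball of radius $C'r^{-1/4}$ it is a self-map with Lipschitz constant $O(r\cdot r^{-1/2})$. For $r$ small its fixed point exists, and equals $Y$ by uniqueness.
\end{proof}

In a stage with parameter $K$, define
\[
N=K^{\lceil3/\sigma\rceil},\qquad \e=N^{-(4d+7)},\qquad \theta_i=\e^{4i}\quad(1\le i\le d+1).
\]
Let $P$ be the integer, independent of $K$, with $K^{-P}=\theta_{d+1}$. The \emph{window} $(s_*,s_{n+1}]$ is the final part of the stage, made of $B=N^{4d+3}$ consecutive \emph{blocks} of length $2\theta_1$. Its length is at most $N^{-3}$. Fix all amplitudes before the window. On the window solve
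\begin{equation}\label{e:gal}
\dif x_t=\big((\lambda-A)x_t-\Pi_Nx_t^3\big)\dif t+\Pi_N\dif L_t,\qquad x_{s_*}=\Pi_NX_{s_*},
\end{equation}
and let $\cJ_{s,t}$ be the Jacobian of its flow. For large $n$, all $s_*\le s\le t\le s_{n+1}$ and $|k|\in\cZ_0$,
\begin{equation}\label{e:comp}
|x_t|_0\le R+1,\qquad \|\cJ_{s,t}^{\pm1}-I\|\le C/N,\qquad \|(\cJ_{s,t}-J_{s,t})e_k\|\le Ce^{-K^2}.
\end{equation}
Indeed, Lemma \ref{l:gev} and Gronwall's inequality bound $|J_{s,t}e_k|_r$. So $\Pi_NX$ and $\Pi_NJ_{s,t}e_k$ solve \eqref{e:gal} and its linearization along $\Pi_NX$, up to errors $O(e^{-rN^\sigma})=O(e^{-K^2})$ in $|\cdot|_0$. The discarded high modes obey the same bound. On bounded sets these equations have Lipschitz constant $O(N^2)$, and the window has length at most $N^{-3}$. Gronwall's inequality gives \eqref{e:comp}.

For a kick $i$ in the window and a time $s\ge s_*$ preceding its cell, put
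\[
o_i(s)=\int\cJ_{s,t}^{-1}e_{k_i}\,\mu_i(\dif t)\in H_N .
\]
This vector does not depend on the amplitudes in later cells. Set $\eta_0=\exp(-K^{5/4})$.

\subsection{The estimate in one block}

\begin{lemma}\label{l:block}
Let $n$ be large. Consider a block starting at time $s$, and fix all earlier amplitudes. Let $p\in H_N$ satisfy $\|p\|=1$ and $\|\Pi_Kp\|\ge1/64$. Then, with probability at least $cK^{-4d}$, some kick $i$ of the block satisfies $|\ip p{o_i(s)}|\ge4\eta_0$.
\end{lemma}

The actual kicks are tiny. The idea is to make a few of them complex and almost large enough to cause blow-up. The cubic term then dominates, and a Taylor coefficient of order $O(K)$ can be computed. Analyticity carries this information back to the actual kicks.

\begin{proof}
Choose $1\le\ell\le K$ with $|\ip p{\chi_\ell}|\ge cK^{-1/2}$, and take $k,h_i,\nu_i$ from Lemma \ref{l:walk}. Starting at $s$, mark off consecutive intervals $I_1,\dots,I_{d+1}$ of lengths $\theta_1,\dots,\theta_{d+1}$. For $i\le d$, select the two kicks along $e_{\pm|h_i|}$ in the first cell of $I_i$. Replace their sizes $wu\beta_{\pm|h_i|}$ by complex variables $y_i^\pm$, and freeze all other amplitudes. Let $o^\pm$ be the vectors $o_\cdot(s)$ of the two kicks along $e_{\pm k}$ in the cell $I_{d+1}$. Define
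\[
G(y)=2^{-1/2}\ip p{o^++\ii o^-}.
\]
This function is holomorphic on the open set of $y\in\C^{2d}$ for which the complexified equation \eqref{e:gal} has a solution up to the end of $I_{d+1}$. By the Gronwall argument used for \eqref{e:comp}, that set contains the closed unit polydisc, and $|G|\le4$ there.

\emph{Step 1. Rescaling.} For $|\zeta_i|\le1-1/K$, take
\[
y_i^+(\zeta)=\frac{\zeta_i}{2\sqrt{\theta_i}},\qquad y_i^-(\zeta)=\ii\operatorname{sgn}(h_i)\frac{\zeta_i}{2\sqrt{\theta_i}} .
\]
The two kicks then add up to $\zeta_i(2\theta_i)^{-1/2}\chi_{h_i}$. On $0\le t\le1$ consider the limiting equations in the complexification of $H_N$:
\begin{equation}\label{e:lim}
\begin{aligned}
\dot{\bar x}&=-\Pi_N\bar x^3, & \bar x(0)&=\zeta_i\chi_{h_i}/\sqrt2,\\
\dot U&=3U\,\Pi_N(\bar x^2\,\cdot\,), & U(0)&=I .
\end{aligned}
\end{equation}
Put $U_i(\zeta_i)=U(1)$. Comparison with $\dot m=m^3$ gives
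\begin{equation}\label{e:maj}
|\bar x(t)|_0\le m(t):=\frac{|\zeta_i|}{\sqrt{2(1-t|\zeta_i|^2)}}\le K^{1/2},\qquad \exp\Big(3\int_0^1m^2\Big)\le K^{3/2}.
\end{equation}

Let $t_i$ be the left endpoint of $I_i$, and let $\tilde x(t)=\theta_i^{1/2}x_{t_i+\theta_it}$. We show by induction on $i$ that $|\tilde x(0)|_0\le\e$. For $i=1$ this follows from \eqref{e:comp}. The drift of $\tilde x$ is $-\Pi_N\tilde x^3+\theta_i(\lambda-A)\tilde x$, and the linear operator here has norm $O(\e^4N^2)$. The frozen noise contributes a path of size $O(\e^2)$. The selected kicks act during $[0,\e^4]$ and have total variation at most $2$. Hence $|\tilde x|_0\le3$ on $[0,\e^4]$, and $|\tilde x-\bar x|_0\le C\e$ at time $\e^4$.

Afterwards, as long as $|\tilde x-\bar x|_0\le1/K$, we have
\[
|\tilde x^3-\bar x^3|_0\le(3m^2+C)\,|\tilde x-\bar x|_0 .
\]
Gronwall's inequality and \eqref{e:maj} give $|\tilde x-\bar x|_0\le C\e K^{3/2}<1/K$. So this bound persists on $[\e^4,1]$. In particular $|\tilde x(1)|_0\le2K^{1/2}$. The next rescaling multiplies this by $\e^2$, which closes the induction.

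The inverse Jacobian across $I_i$ solves the equation for $U$ with a perturbed generator. The perturbation has time integral $O(\e K^2)$ in the operator norm of $|\cdot|_0$. By \eqref{e:maj} and Duhamel's formula, this inverse Jacobian has norm $O(K^{3/2})$ and equals $U_i(\zeta_i)+O(\e K^5)$. On $I_{d+1}$ there are no selected kicks, so $|\tilde x|_0\le C\e$ and the inverse Jacobian is $I+O(\e)$ throughout. Multiplying these estimates, we find that $G(y(\zeta))$ is holomorphic on the polydisc $|\zeta_i|\le1-1/K$ and
\begin{equation}\label{e:G}
G(y(\zeta))=\ip p{U_1(\zeta_1)\cdots U_d(\zeta_d)\chi_k}+O(\e K^{5+3d/2}).
\end{equation}

\emph{Step 2. A Taylor coefficient.} In \eqref{e:lim}, each power of $\zeta_i$ is accompanied by the same power of $\chi_{h_i}$. So the coefficient of $\zeta_i^{2\nu}$ in $U_i\chi_{k'}$ is a multiple of $\chi_{k'+2\nu h_i}$. Suppose that $2\nu|h_i|\le N$ and that $k',k'+2h_i,\dots,k'+2\nu h_i$ all lie in $[1,N]$. Then no projection removes a term contributing to this coefficient. The multiple can therefore be computed from the scalar equations, for which
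\[
\bar x(t)=\frac{\zeta}{\sqrt{2(1+t\zeta^2)}},\qquad U(1)=\exp\Big(3\int_0^1\bar x^2\Big)=(1+\zeta^2)^{3/2}.
\]
By Lemma \ref{l:walk}, the coefficient of $\prod_i\zeta_i^{2\nu_i}$ in the main term of \eqref{e:G} is thus
\[
\ip p{\chi_\ell}\prod_{i=1}^d\binom{3/2}{\nu_i}.
\]
Since $|\binom{3/2}\nu|\ge c(1+\nu)^{-5/2}$, its modulus is at least $cK^{-(1+5d)/2}$. By Cauchy's estimate, the error term contributes at most
\[
C\e K^{5+3d/2}(1-1/K)^{-2\sum\nu_i}\le C\e K^{5+3d/2}.
\]
This is negligible in comparison, because $\e\le K^{-(4d+7)}$.

\emph{Step 3. Return to the actual amplitudes.} Let $g(u)$, $u\in\C^{2d}$, denote $G$ evaluated at the sizes $wu\beta_{\pm|h_i|}$. It is holomorphic and bounded by $4$ on the polydisc of radius $K$. The coefficient in Step 2 is a linear combination of at most $(CK)^d$ Taylor coefficients of $g$ at $0$, all of order $2\sum\nu_i$. The weights are at most $K^{CK}$, since $w$ and the $\theta_i$ are fixed powers of $K$. Hence, for some constant $C_1\ge1$, the function $g$ has a coefficient of order at most $C_1K$ and of modulus at least $K^{-C_1K}$.

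Let $Q$ be the Taylor polynomial of $g$ of degree $D=\lceil4C_1K\rceil$. On the cube $[1,2]^{2d}$,
\[
|g-Q|\le\sum_{j>D}4(j+1)^{2d}(2/K)^j\le K^{-D/2}.
\]
Let $S$ be the supremum of $|Q|$ on the cube. The Bernstein-Walsh inequality, applied in each variable, bounds $|Q|$ by $C^DS$ on the unit polydisc. So all coefficients of $Q$ are at most $C^DS$, and
\[
S\ge C^{-D}K^{-D/4}\ge4K^{-D/2}.
\]
By Markov's inequality for polynomials, $|\nabla Q|\le CD^2S$ on the cube. Thus $|Q|\ge S/2$ on a subset of volume at least $cD^{-4d}$. On this subset $|g|\ge K^{-D/2}\ge8\eta_0$, since $D\log K=o(K^{5/4})$. There, one of the $|\ip p{o^\pm}|$ is at least $4\eta_0$. The densities $\varrho_i$ are at least $e^{-3}$, and all bounds are uniform in the frozen amplitudes. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:range} under (N2)}\label{s:many}

Write $o_i=o_i(s_*)$. For $0\le b\le B$ define on $H_N$
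\[
\Gamma_b=\eta_0^2I+\sum_{i\text{ in the first $b$ blocks}}o_i\otimes o_i .
\]
Call $b$ \emph{bad} if there is a unit vector $p\in H_N$ with $\|\Pi_Kp\|>1/32$ and $\ip{\Gamma_bp}p<4\eta_0^2$. This event depends only on the amplitudes in the first $b$ blocks. Such a $p$ can be chosen measurably from a countable dense set.

Suppose that $b<B$ is bad, and let $s$ be the start of block $b+1$. Put $p'=(\cJ_{s_*,s}^{-1})^*p$. Then $\|p'-p\|\le C/N$ by \eqref{e:comp}, and $\ip p{o_i}=\ip{p'}{o_i(s)}$ for the kicks of that block. Apply Lemma \ref{l:block} to $p'/\|p'\|$. With conditional probability at least $cK^{-4d}$, one of these kicks has $|\ip p{o_i}|\ge2\eta_0$. In that case
\[
\frac{\det\Gamma_{b+1}}{\det\Gamma_b}\ge1+\ip{\Gamma_b^{-1}o_i}{o_i}\ge1+\frac{\ip p{o_i}^2}{\ip{\Gamma_bp}p}\ge2 .
\]
The matrices $\Gamma_b$ increase with $b$. So if $B$ is bad, every $b$ is bad. Since $\|o_i\|\le2$,
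\[
cBK^{-4d}\,\PP(B\text{ is bad})\le\E\log\frac{\det\Gamma_B}{\det\Gamma_0}\le2N\log(1+4M\eta_0^{-2})\le CNK^{5/4}.
\]
As $B=N^{4d+3}$, we get $\PP(B\text{ is bad})\le1/2$ for large $n$.

Assume that $B$ is not bad, and let $Ov=\sum_iv_io_i$, the sum running over the kicks in the window. Then
\[
\|\Pi_Kp\|\le\tfrac1{32}\|p\|+\eta_0^{-1}|O^*p|\qquad\text{for all }p\in H_N .
\]
The right side is the support function of the compact convex set $\{y+Ov:\|y\|\le\frac1{32},\ |v|\le\eta_0^{-1}\}$. By separation, this set contains every unit vector $f\in H_K$. So $\|f-Ov\|\le1/32$ for some $v$ with $|v|\le\eta_0^{-1}$. Apply $\cJ_{s_*,s_{n+1}}$ and use \eqref{e:comp}:
\[
\Big\|f-\sum_iv_i\int J_{t,s_{n+1}}e_{k_i}\,\mu_i(\dif t)\Big\|\le\frac1{32}+\frac CN+C\sqrt M\,\eta_0^{-1}e^{-K^2}\le\frac18 .
\]
By \eqref{e:col}, the vector with entries $v_i/(w\beta_{k_i})$ in the window, and $0$ elsewhere, is the required control. Its norm is at most $C/(w\eta_0)\le\exp(K^{3/2})$. All estimates are uniform in the amplitudes before the window, so the proposition is proved. \qed

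\section{The proofs of Theorems \ref{t:erg} and \ref{t:dev}}

\subsection{General results for strong Feller Markov processes}

We need two theorems of Wu. Write $\mathcal L\phi=g$ if $\phi(X_t)-\phi(X_0)-\int_0^tg(X_s)\,\dif s$ is a c\`adl\`ag local martingale for every starting point.

\begin{theorem}[{\cite[Theorems 2.6 and 2.1]{Wu}}]\label{t:Wu}
Let $X$ be a strong Feller, irreducible, c\`adl\`ag Markov process on $H$ with invariant probability measure $\pi$.
\begin{itemize}
\item[(a)] Suppose that $X$ is aperiodic, which is the case if $P_1(\cdot,K)>0$ everywhere for a compact set $K$ with $\pi(K)>0$. Suppose also that
\[
-\mathcal L\phi/\phi\ge c\one_{K^c}-C\one_K
\]
for a continuous $\phi\ge1$, a compact set $K$ and constants $c,C>0$. Then the conclusion of Theorem \ref{t:dev}{\rm(a)} holds for every initial law that integrates $\phi$.
\item[(b)] Let $\tau_K=\inf\{t\ge1:X_t\in K\}$. Suppose that for each $c>0$ there is a compact set $K$ with $\sup_x\E_xe^{c\tau_K}<\infty$. Then the conclusion of Theorem \ref{t:dev}{\rm(b)} holds.
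\end{itemize}
\end{theorem}

\subsection{The proofs of the applications}

\begin{proof}[Proof of Theorem \ref{t:erg}]
\emph{Step 1. Total variation.} By Lemma \ref{l:det}(b), $X_1^x-Z_1$ lies in a ball of $V$ whose radius depends only on $\|Z\|_1$. Hence for every $\delta>0$ there is a compact set $K_\delta\subset H$ with
\begin{equation}\label{e:tight}
\inf_{x\in H}P_1(x,K_\delta)\ge1-\delta .
\end{equation}
By Theorem \ref{t:SF}, there is an open ball $O$ with $\|P_1(y,\cdot)-P_1(y',\cdot)\|_{\TV}\le1$ for $y,y'\in O$. The function $P_1(\cdot,O)$ is continuous, and it is positive by Theorem \ref{t:irr}. So it is bounded below on $K_{1/2}$, and $c:=\inf_xP_2(x,O)>0$. It follows that
\[
\sup_{x,x'}\|P_3(x,\cdot)-P_3(x',\cdot)\|_{\TV}\le2-c .
\]
Thus $P_3$ strictly contracts total variation distances between probability measures. Its unique fixed point $\pi$ is invariant for all $P_t$, since these commute with $P_3$. Moreover
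\begin{equation}\label{e:TV}
\sup_x\|P_t(x,\cdot)-\pi\|_{\TV}\le C\rho^t,\qquad t\ge0 .
\end{equation}

\emph{Step 2. Moments.} Let $t\le1$. Let $\vartheta$ be the last time in $[0,t]$ at which $L$ has a jump of norm greater than $1$, with $\vartheta=0$ if there is none. Let $\tilde X$ start from $0$ at time $\vartheta$ and be driven by $L^{\le1}$, which is independent of $\vartheta$. (For $\alpha=2$, read $L^{\le1}=L$.) Since $\ip{F(x)}x\le\lambda^2/4$, It\^o's formula gives $\E\|\tilde X_t\|^2\le C$.

If $\vartheta=0$, then $X^0_t=\tilde X_t$. Otherwise Lemma \ref{l:det}(a) gives $\|X_t^0-\tilde X_t\|^2\le4\lambda+2/(t-\vartheta)$. On $(0,t)$, the variable $t-\vartheta$ has a density bounded by the rate of the large jumps. Hence $\sup_{t\le1}\E\|X_t^0\|^p<\infty$ for $p<2$.

Lemma \ref{l:det}(a) now shows that $P_t\Psi\le C\Psi$ for $t\le1$ and that $P_1\Psi$ is bounded. In particular $\pi(\Psi)=\pi(P_1\Psi)<\infty$. For $|f|\le\Psi$, apply \eqref{e:TV} at time $t-1$ to the bounded function $P_1f$. This gives \eqref{e:erg}.
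\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dev}]
Take $K=K_{1/2}$. By \eqref{e:tight}, $P_1(\cdot,K)\ge1/2$ and $\pi(K)\ge1/2$, so $X$ is aperiodic. Put
\[
g=\one_K-\pi(K),\qquad \psi=\int_0^\infty P_tg\,\dif t .
\]
By \eqref{e:TV} and the strong Feller property, $\psi$ is bounded and continuous. Since $P_t\psi-\psi=-\int_0^tP_sg\,\dif s$, we have $\mathcal L\psi=-g$. The bounded function $\phi=1+\|\psi\|_\infty-\psi\ge1$ therefore satisfies
\[
-\frac{\mathcal L\phi}\phi=\frac{\pi(K)-\one_K}{\phi}\ge\frac1{2\|\phi\|_\infty}\one_{K^c}-\one_K .
\]
Theorem \ref{t:Wu}(a) gives part (a) for every initial law.

By \eqref{e:tight} and the Markov property, $\PP_x(\tau_{K_\delta}>m)\le\delta^m$ for all $x$ and all integers $m\ge1$. Choosing $\delta<e^{-c}$ verifies the hypothesis of Theorem \ref{t:Wu}(b), which gives part (b).
\end{proof}

\end{document}
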